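\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath}
\newcommand{\im}{\operatorname{Im}}
\begin{document}
\title{Quasi-Fermi Distribution of Edge Anyons Far from Equilibrium
and a Selection Rule for Resonant Tunneling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We find the general form of the momentum distribution of fractionally
charged quasiparticles at a Laughlin edge in an arbitrary stationary state.
It is the product of an occupation number and a density of states, and the
latter is an explicit universal functional of the former. The distribution
obeys a sharp Pauli principle: no set of energies of total width $W$ holds
more weight than the top layer of the Fermi sea of the same width. In
ergodic states and their mixtures it also obeys a selection rule that has no
counterpart for electrons: it cannot have a gap. Hence the Fermi sea cannot
be split, and a sharp Fermi step in any energy window fixes the entire
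distribution. These results bound the area of a resonant tunneling peak and
exclude an ideal energy filter for anyons.
\end{abstract}
\maketitle

Beams of Laughlin quasiparticles can now be prepared far from equilibrium
and sent along the edge of a Fractional Quantum Hall
sample~\cite{Collider}. In the integer regime the energy distribution of
such a beam is read off from the resonant current through a single
level~\cite{Altimiras}. There it is clear which outcomes are possible, since
the Pauli principle admits every function between 0 and 1. It is natural to
ask what takes the place of this statement for anyons.

Pokrovsky and Pryadko~\cite{PP} considered the edge at filling factor
$\nu=1/q$ in equilibrium. They found that the distribution of its
quasiparticles is the Fermi function times a density of states, which
diverges as $|\epsilon|^{\nu-1}$ at zero temperature, and they used it in
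kinetic equations for tunneling through an impurity. Rates of this form
underlie the later theory of antidots~\cite{Antidot}. Away from equilibrium
the distribution has been calculated for particular sources. The dilute
Poissonian beam was treated by Rosenow, Levkivskyi and Halperin~\cite{RLH}.
Zhang, Gornyi and Gefen~\cite{ZGG} analyzed its particle and hole
distributions, and Sp{\aa}nsl{\"a}tt, Park and Mirlin~\cite{SPM} proposed a
determinant description of such states.

Much less is known about a general state. Safi~\cite{Safi} showed that the
exchange of anyons in time ties the forward and backward tunneling rates by
a linear Kramers--Kronig relation. Latyshev and Safi~\cite{LS} solved this
relation under the assumption of detailed balance and recovered the
equilibrium form. A linear relation, however, sets no limit on the
accumulation of quasiparticles at a given energy. Haldane's exclusion
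principle~\cite{Haldane} concerns the counting of states, and the known
boundedness of the quasiparticle operator~\cite{Rehren} concerns individual
wave packets. We know of no result that tells which distributions are
forbidden, or when a sharp Fermi level can exist.

Here we extend the quasi-Fermi distribution of Ref.~\cite{PP} to all
stationary states and derive two restrictions on it. The results are the
statements (A)--(D) below.

We first give the idea in qualitative terms. For electrons the two orderings
of $\psi^\dagger(t)$ and $\psi(0)$ cancel in the anticommutator at all
$t\ne0$. This is why the particle and hole distributions satisfy
$n+\bar n=1$. For anyons no combination of the two orderings vanishes at all
times, but one combination vanishes for $t>0$. Its Fourier transform is
$n+e^{i\pi\alpha}\bar n$, where
\[
\alpha=1-\nu ,
\]
and it is analytic in the upper half-plane. Since $n$ and $\bar n$ are
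positive, its values stay in a sector of angle $\pi\alpha$. The power
$1/\alpha$ opens this sector to a half-plane and produces a function with
the analytic properties of an ordinary one-particle Green function.

The exchange phase also affects pairs. The amplitude for removing two anyons
with energies $a$ and $b$ changes its phase when the two removal times
cross. This spreads the relative energy of the pair, so one expects to find
an anyon at the energy $(a+b)/2$ as well. A gap between $a$ and $b$ should
then be impossible.

We now turn these arguments into proofs within Wen's theory of the
edge~\cite{Wen}, with $0<\nu<1$ and $\hbar=k_B=1$. The operator
$\psi^\dagger(t)=\,:\!e^{i\phi(t)}\!:$ creates a quasiparticle at a fixed
point of the edge, and normal ordering refers to the ground state. The
spectrum is linear, $\epsilon=v(p-p_F)$, so the distributions over energy
and over momentum coincide. The commutator of $\phi$ is a $c$-number, which
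gives
\begin{equation}
\psi(t)\psi(s)=e^{i\pi\nu\,{\rm sign}(t-s)}\,\psi(s)\psi(t),\qquad t\ne s,
\label{exchange}
\end{equation}
and, in any stationary state,
\begin{equation}
\begin{split}
\langle\psi^\dagger(t)\psi(0)\rangle&=\frac{\chi(t)}{(0+it)^\nu}
 \equiv\frac1{\Gamma(\nu)}\int n(\epsilon)\,e^{i\epsilon t}d\epsilon,\\
\langle\psi(0)\psi^\dagger(t)\rangle&=\frac{\chi(t)}{(0-it)^\nu}
 \equiv\frac1{\Gamma(\nu)}\int \bar n(\epsilon)\,e^{i\epsilon t}d\epsilon .
\end{split}
\label{def}
\end{equation}
Both lines contain the same function
$\chi(t)=\langle:\!e^{i\phi(t)-i\phi(0)}\!:\rangle$, with $\chi(0)=1$. By a
stationary state we mean one whose correlation functions are tempered
distributions invariant under time shifts, and for which $\chi$ is
continuous and polynomially bounded. The state need not be Gaussian. It may
be produced by contacts of any strength, or by a periodic drive averaged
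over its phase.

The correlators (\ref{def}) are positive definite, so $n\,d\epsilon$ and
$\bar n\,d\epsilon$ are positive measures. We shall see that they have
densities. In the ground state $\chi=1$, and
\begin{equation}
n_0(\epsilon)=\theta(-\epsilon)|\epsilon|^{-\alpha},\qquad
\bar n_0(\epsilon)=\theta(\epsilon)|\epsilon|^{-\alpha}.
\label{ground}
\end{equation}
We call any shift $\epsilon\to\epsilon-\mu$ of (\ref{ground}) a ground-state
distribution.

Three classical facts will be used~\cite{Herglotz}. Call a function
Herglotz if it is analytic and has a positive imaginary part for
$\im z>0$.

(i) If $R$ is Herglotz and $-iyR(iy)\to1$ as $y\to\infty$, then
$R(z)=\int dw(E)/(E-z)$ with a probability measure $w$. Moreover
$-iyR(E+iy)\to w(\{E\})$ as $y\to0$.

(ii) A Herglotz function $h$ has finite nonzero boundary values almost
everywhere, and
\[
\ln h(z)=c+\int\Big[\frac1{E-z}-\frac{E}{1+E^2}\Big]\xi(E)\,dE,\qquad
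\xi(E)=\frac1\pi\arg h(E+i0),
\]
with a real constant $c$.

(iii) A positive measure is determined by its integrals with the Lorentzians
$L(z,E)=\pi^{-1}\im(E-z)^{-1}$, if these are finite. For a measure with a
density, the integrals tend to the density almost everywhere as
$\im z\to0$.

Our first statement is that the whole effect of the state reduces to a
causal self-energy in the ground-state formula.

(A) {\em For every stationary state there is a Herglotz function
$h(z)=z-\Sigma(z)$, with $h(iy)/iy\to1$ as $y\to\infty$, such that}
\begin{equation}
n(\epsilon)+e^{i\pi\alpha}\,\bar n(\epsilon)
=\Big[\frac{-1}{h(\epsilon+i0)}\Big]^{\alpha}
\quad\mbox{\em for almost all }\epsilon .
\label{dyson}
\end{equation}

To prove it, let $z=x+iy$, and let $n_y(x)$ and $\bar n_y(x)$ be the
integrals of $n$ and $\bar n$ with $L(z,\cdot)$. Then
\begin{equation}
n_y(x)=\frac{\Gamma(\nu)}{2\pi}\int dt\;e^{-ixt-y|t|}\,
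\frac{\chi(t)}{(0+it)^\nu},
\label{smear}
\end{equation}
and the same holds for $\bar n_y$ with $(0-it)^\nu$. Indeed, after $n$ is
multiplied by $e^{-\delta\epsilon^2}$, Eq.~(\ref{smear}) follows from
Fubini's theorem. As $\delta\to0$ the left side converges monotonically. The
right side converges because $|t|^{-\nu}\chi(t)$ is locally integrable and
of polynomial growth.

Consider $F=n_y+e^{i\pi\alpha}\bar n_y$. The combination
$(0+it)^{-\nu}+e^{i\pi\alpha}(0-it)^{-\nu}$ vanishes for $t>0$ and equals
$2\sin(\pi\nu)\,e^{i\pi\alpha/2}|t|^{-\nu}$ for $t<0$. Using
$\Gamma(\nu)\Gamma(\alpha)=\pi/\sin\pi\nu$, we obtain
\begin{equation}
F(z)=\frac{e^{i\pi\alpha/2}}{\Gamma(\alpha)}
\int_0^\infty dt\;t^{\alpha-1}\chi(-t)\,e^{izt},
\label{F}
\end{equation}
so $F$ is analytic for $\im z>0$. This step is the linear relation of
Ref.~\cite{Safi}.

Now we use positivity. Neither measure is zero, since $\chi(0)=1$. Hence
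$n_y$ and $\bar n_y$ are strictly positive, and $0<\arg F<\pi\alpha$. It
follows that $F^{1/\alpha}$ is Herglotz, and so is $h=-F^{-1/\alpha}$. The
substitution $t\to t/y$ in (\ref{F}) and dominated convergence give
$y^\alpha F(iy)\to e^{i\pi\alpha/2}$ as $y\to\infty$, that is,
$h(iy)/iy\to1$. The ground-state function is $F_0(z)=(-1/z)^\alpha$, and we
have shown that
\begin{equation}
F(z)=F_0\big(h(z)\big).
\label{subord}
\end{equation}
By (iii), Eq.~(\ref{dyson}) is the boundary value of (\ref{subord}),
provided that $n$ and $\bar n$ have densities. This is established in the
proof of (B), which uses only (\ref{subord}).

For example, a ground-state distribution has $\Sigma=\mu$. The dilute beam
of Refs.~\cite{RLH,ZGG} at zero temperature has $\chi=e^{i\mu t-\Lambda|t|}$,
and hence $\Sigma=\mu-i\Lambda$.

The distribution of anyons is unbounded, so the Pauli principle cannot hold
at each energy separately. It takes the following form.

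(B) {\em In every stationary state, for every measurable set $A$ of energies
with total width $W$,}
\begin{equation}
\int_A n\,d\epsilon\le\frac{W^\nu}{\nu},\qquad
\int_A \bar n\,d\epsilon\le\frac{W^\nu}{\nu},\qquad
\int_A (n+\bar n)\,d\epsilon\le\frac{2}{\nu}\Big(\frac W2\Big)^{\nu}.
\label{pauli}
\end{equation}
{\em The ground state attains all three bounds. If $A$ is an interval with
$0<W<\infty$, only a ground-state distribution attains the first or the
second.}

At $\nu=1$ the first inequality reads $n\le1$. For the proof, note that
$F_0(\zeta)$ is the integral of $n_0+e^{i\pi\alpha}\bar n_0$ with
$L(\zeta,\cdot)$. The numbers $1$ and $e^{i\pi\alpha}$ are independent over
the reals, so (\ref{subord}) gives
\begin{equation}
n_y(x)=\int ds\;n_0(s)\,L\big(h(z),s\big),
\label{kernel}
\end{equation}
and likewise for holes. For each real $s$ the function $1/(s-h(z))$
satisfies the conditions of (i). There is therefore a probability measure
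$w_s$ with
\begin{equation}
\frac1{s-h(z)}=\int\frac{dw_s(E)}{E-z},\qquad
L\big(h(z),s\big)=\int dw_s(E)\,L(z,E).
\label{ws}
\end{equation}
It is the spectral function of a level $s$ dressed by the self-energy
$\Sigma$.

By (\ref{kernel}) and (\ref{ws}), the measures $n\,d\epsilon$ and
$\int ds\,n_0(s)w_s$ have the same Lorentzian integrals. Since
$\int ds\,L(h,s)=1$, the same is true of $d\epsilon$ and $\int ds\,w_s$.
Fact (iii) now yields
\begin{equation}
\int_A n\,d\epsilon=\int ds\;n_0(s)\,w_s(A),\qquad
\int ds\;w_s(A)=W,\qquad 0\le w_s(A)\le1,
\label{stoch}
\end{equation}
and the same for $\bar n$ with $\bar n_0$. Under the last two constraints
the first integral is largest when $w_s(A)=1$ on the interval $-W<s<0$,
where $n_0$ is largest. This gives $W^\nu/\nu$. For $\bar n$ and $n+\bar n$
the optimal intervals are $(0,W)$ and $(-W/2,W/2)$. This proves
(\ref{pauli}). In particular, sets of zero width carry no weight, so $n$ and
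$\bar n$ have densities and (A) is proved as well.

Suppose that the first bound is attained on an interval $A=[e_1,e_2]$. Then
$w_s$ is concentrated on $A$ for almost all $s\in(-W,0)$. Expanding
(\ref{ws}) at large $z$ for one such $s$, we find
$h(z)=z-\mu-\sigma^2/z+O(z^{-2})$ with some constants $\mu$ and $\sigma$.
Consequently every $w_s$ has mean $m=s+\mu$ and the same variance
$\sigma^2$. These means belong to $A$ and fill an interval of length $W$, so
they come arbitrarily close to $e_1$. But a probability measure on $A$ has
variance at most $(m-e_1)(e_2-m)$. Hence $\sigma=0$ and $h=z-\mu$. The
argument for holes is the same.

Thus no state has a singularity stronger than $|\epsilon|^{\nu-1}$. A state
may have several singularities of this order, but their strengths are
limited. Applying (i) to $-1/h$, we see that
$F(E+iy)/F_0(iy)\to Z(E)=w_0(\{E\})^\alpha$ as $y\to0$. This limit is real,
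so both $n_y(E)$ and $\bar n_y(E)$ are asymptotically $Z(E)$ times their
values at the Fermi level of the ground state. Since $w_0$ has unit mass,
\begin{equation}
\sum_E Z(E)^{1/(1-\nu)}\le1 .
\label{Z}
\end{equation}

We come to the quasi-Fermi form. Define the density of states $\rho$ and the
occupation number $P$ by
\begin{equation}
\rho=n+\bar n,\qquad n(\epsilon)=\rho(\epsilon)P(\epsilon).
\label{split}
\end{equation}
By (\ref{dyson}) and (ii), $\rho>0$ almost everywhere, so $P$ is well
defined and lies between 0 and 1.

(C) {\em In every stationary state the occupation number determines the
density of states, including its normalization. With}
\begin{equation}
\xi(\epsilon)=\frac1{\pi\alpha}\arg\big[1-P(\epsilon)
+e^{i\pi\alpha}P(\epsilon)\big]\in[0,1],
\label{xi}
\end{equation}
{\em the function $[\xi(E)-\theta(-E)]/(1+|E|)$ is absolutely integrable,
and almost everywhere}
\begin{equation}
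\rho(\epsilon)=
\frac{|\epsilon|^{-\alpha}}{\big|1-P(\epsilon)+e^{i\pi\alpha}P(\epsilon)\big|}
\exp\Big\{\alpha\;{\rm P.V.}\!\int
\frac{\xi(E)-\theta(-E)}{\epsilon-E}\,dE\Big\}.
\label{dos}
\end{equation}

Indeed, multiplying the complex conjugate of (\ref{dyson}) by
$e^{i\pi\alpha}$ gives
\begin{equation}
\rho\,\big[1-P+e^{i\pi\alpha}P\big]=|h|^{-\alpha}e^{i\alpha\arg h}.
\label{polar}
\end{equation}
Hence (\ref{xi}) is the function $\xi$ of fact (ii). Put
$\Delta(E)=\xi(E)-\theta(-E)$ and note that $E\Delta(E)\ge0$. Apply (ii) to
$h$ and to $z$, subtract, and take the real part at $z=iy$:
\[
\ln\Big|\frac{h(iy)}{iy}\Big|
=c'-\int E\Delta(E)\Big[\frac1{1+E^2}-\frac1{y^2+E^2}\Big]dE .
\]
As $y\to\infty$ the left side tends to zero, while the integrand increases
monotonically. Therefore $\int E\Delta\,dE/(1+E^2)=c'$ is finite. This is
the integrability asserted in (C), and it gives
\begin{equation}
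h(z)=z\,\exp\int\frac{\Delta(E)\,dE}{E-z}.
\label{h}
\end{equation}
Inserting the boundary value of $|h|$ in (\ref{polar}) we obtain
(\ref{dos}).

The function $\xi$ also measures the heat current $J$. Let $\chi$ be twice
continuously differentiable, and choose the origin of energy so that
$\chi'(0)=0$. Then $J=\langle:\!(\partial_t\phi)^2\!:\rangle/4\pi\nu$ and
$\chi=1-2\pi\nu Jt^2+o(t^2)$. Equation (\ref{F}) gives
$\ln|h(iy)/iy|=2\pi\nu(1+\alpha)J/y^2+o(y^{-2})$. By (\ref{h}) the same
quantity equals $\int E\Delta\,dE/(y^2+E^2)$. Multiplying by $y^2$ and using
monotone convergence, we find
\begin{equation}
J=\frac1{2\pi\nu(2-\nu)}\int E\,\big[\xi(E)-\theta(-E)\big]\,dE .
\label{heat}
\end{equation}

In equilibrium $P$ is the Fermi function, and (\ref{split}) is the
factorization of Ref.~\cite{PP}. This case provides a check. For $E>0$,
Eq.~(\ref{xi}) gives
$\pi\alpha\,\xi(E)=\sum_{k\ge1}(-1)^{k+1}k^{-1}e^{-kE/T}\sin\pi k\alpha$,
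and $\xi(-E)=1-\xi(E)$. The integral in (\ref{heat}) is then
$\pi^2T^2(1-\alpha^2)/6$. So $J=\pi T^2/12$, the known heat current of one
chiral mode.

So far we have used only the one-particle correlators. They do not exclude a
split Fermi sea. For instance, $\Sigma=E_0^2/z$ in (\ref{dyson}) gives
nonnegative $n$ and $\bar n$, with particles in the band $(0,E_0)$ and none
in $(-E_0,0)$. Such distributions are allowed for electrons. For anyons they
are forbidden by the exchange relation for pairs.

Let $\Omega$ be the vector representing the state. For a Schwartz function
$f$ put $\psi(f)=\int f(t)\psi(t)\,dt$, $\hat f(\epsilon)=\int
f(t)e^{-i\epsilon t}dt$ and $f^t(s)=f(s-t)$. By (\ref{def}),
\begin{equation}
\|\psi(f)\Omega\|^2=\frac1{\Gamma(\nu)}\int
n(\epsilon)\,|\hat f(\epsilon)|^2d\epsilon .
\label{norm}
\end{equation}
We call the state ergodic if the populations of distant wave packets are
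uncorrelated on average:
\begin{equation}
\lim_{t_0\to\infty}\frac1{t_0}\int_0^{t_0}dt\,
\|\psi(f_1^t)\psi(f_2)\Omega\|^2
=\|\psi(f_1)\Omega\|^2\,\|\psi(f_2)\Omega\|^2
\label{ergodic}
\end{equation}
for all $f_1,f_2$, and likewise for $\psi^\dagger$.

(D) {\em In an ergodic stationary state, and in any mixture of such states,
the distributions have no gaps. If $n$ vanishes on an interval, it vanishes
at all higher energies. If $\bar n$ vanishes on an interval, it vanishes at
all lower energies.}

It suffices to treat an ergodic state, because a mixture has no weight in an
interval only if almost all of its components have none. The support of $n$
is closed. It is unbounded below, since otherwise $\xi=0$ on a negative
half-line, contrary to the integrability in (C). So if the claim for $n$ is
false, there is a finite interval $(a,b)$ on which $n=0$ and whose two ends
belong to the support. Put $\delta=(b-a)/4$. By (\ref{norm}) we can choose
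$\hat f_1$ and $\hat f_2$ with compact supports in $|\epsilon-a|<\delta$ and
$|\epsilon-b|<\delta$, such that the right side of (\ref{ergodic}) is
positive. We shall show that $\Phi=\psi(f_1^t)\psi(f_2)\Omega$ is zero for
every $t$, which is a contradiction.

Consider the tempered distribution
$G(t_1,t_2)=\langle\Phi|\psi(t_1)\psi(t_2)\Omega\rangle$. By (\ref{norm}),
$\psi(f)\Omega=0$ whenever $\hat f$ is supported in $(a,b)$. Hence $G$
vanishes on every test function whose Fourier transform is supported in the
strip $a<\epsilon_2<b$. Take any $u$ with $\hat u(K)$ supported in
$|K-a-b|<2\delta$, and define
\begin{equation}
D_\pm(\tau)=\int ds\;u(s)\,G(s\pm\tau/2,\;s\mp\tau/2).
\label{D}
\end{equation}
Testing $D_\pm$ with a function $r(\tau)$ means testing $G$ with a function
whose Fourier transform is
$\hat u(\epsilon_1+\epsilon_2)\,\hat r(\pm(\epsilon_1-\epsilon_2)/2)$. If
$\hat r$ is supported in $(-\delta,\delta)$, this product is supported where
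$|\epsilon_2-(a+b)/2|<2\delta$, that is, where $a<\epsilon_2<b$. Therefore
the Fourier transforms of both $D_+$ and $D_-$ vanish on
$(-\delta,\delta)$.

On the other hand, Eq.~(\ref{exchange}) says that
\begin{equation}
D_+-e^{i\pi\nu}D_-=0\ \ \mbox{for}\ \tau>0,\qquad
D_+-e^{-i\pi\nu}D_-=0\ \ \mbox{for}\ \tau<0 .
\label{half}
\end{equation}
The Fourier transform of a tempered distribution supported on a half-line is
the boundary value of a function analytic in a half-plane. If it vanishes on
an interval, it vanishes identically~\cite{SW}. Thus both combinations in
(\ref{half}) are zero for all $\tau$. Since $\sin\pi\nu\ne0$, we conclude
that $D_+=D_-=0$. This is the step that fails for electrons.

The function $u$ was arbitrary apart from the support of $\hat u$. So $G$
vanishes on every test function whose Fourier transform is supported in
$|\epsilon_1+\epsilon_2-a-b|<2\delta$. The product $f_1^t(t_1)f_2(t_2)$ is
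such a function, and the value of $G$ on it is $\|\Phi\|^2$. Hence $\Phi=0$,
as required. The proof for $\bar n$ is the same, with $\psi^\dagger$ in
place of $\psi$ and the direction of energy reversed.

Statement (D) settles when a sharp Fermi level exists. Suppose that $P=1$
just below some energy $\mu$ and $P=0$ just above it, in a window however
narrow. Then $P=\theta(\mu-\epsilon)$ at all energies, and (\ref{dos}) gives
the ground-state distribution. A sharp step in the opposite direction cannot
occur at all.

To apply these results to resonant tunneling, consider an impurity with two
charge states that differ by one quasiparticle of charge $e^*$, with
addition energy $\epsilon$. As in Ref.~\cite{PP}, we describe it by a
kinetic equation of lowest order in the tunneling amplitudes. This is the
only place where weak coupling is assumed. An edge $j$ fills the impurity at
the rate $\gamma_jn_j(\epsilon)$ and empties it at the rate
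$\gamma_j\bar n_j(\epsilon)$, where $\gamma_j$ is a constant. With one edge
attached, the mean population of the impurity is exactly $P(\epsilon)$. By
(\ref{dos}) and (\ref{heat}), a measurement of the impurity charge against
$\epsilon$ therefore gives the whole distribution and the heat current,
without knowledge of $\gamma_j$.

With two edges $L$ and $R$ the current is
\begin{equation}
I(\epsilon)=e^*\gamma_L\gamma_R\,
\frac{n_L\bar n_R-\bar n_Ln_R}{\gamma_L\rho_L+\gamma_R\rho_R}.
\label{current}
\end{equation}
Put $X=\gamma_Ln_L$ and $Y=\gamma_R\bar n_R$. Then
$I/e^*\le XY/(X+Y)\le\kappa^2X+(1-\kappa)^2Y$ for any $\kappa$, because the
last two expressions differ by $[\kappa X-(1-\kappa)Y]^2/(X+Y)$. Choosing
$\kappa=\gamma_R/(\gamma_L+\gamma_R)$ and using (\ref{pauli}), we find for
any set $A$ of level positions of total width $W$
\begin{equation}
\int_A\frac{I(\epsilon)}{e^*}\,d\epsilon\le
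\frac{\gamma_L\gamma_R}{\gamma_L+\gamma_R}\,\frac{W^\nu}{\nu}.
\label{area}
\end{equation}
This holds for arbitrary stationary states of both edges. The constant
cannot be lowered. For two ground states with $A=(\mu_R,\mu_L)$, the ratio
of the two sides tends to 1 as $\gamma_L/\gamma_R\to0$.

Now let $R$ be in its ground state and let $L$ be as in (D). For
$\epsilon>\mu_R$ the current (\ref{current}) is nonzero exactly where $n_L$
is. We arrive at a selection rule: once the resonant current has vanished
over an interval of level positions above $\mu_R$, it cannot reappear at a
higher one. No device placed upstream can deliver anyons in a band of
energies while leaving an empty band below it.

In conclusion, the quasi-Fermi form of the distribution survives arbitrarily
far from equilibrium, with the density of states fixed by the occupation
number. The Pauli principle is replaced by the sharp bounds (\ref{pauli}),
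and the fractional exchange phase forbids gaps in the distribution. The
proofs of (A)--(D) use only Eqs.~(\ref{exchange}) and (\ref{def}). They
therefore apply to any field obeying these relations with an exponent between
0 and 1, such as the tunneling operator of a point contact between two
Laughlin edges, whose exponent is $2\nu$. We have not characterized all the
self-energies that actual states can have, and (D) gives no numerical lower
bound on $n$. We have also not addressed the rule proposed in Ref.~\cite{PP}
for the number of quasiparticles bound to the impurity.

The mathematical tools used here come from other contexts. Fractional powers
of Herglotz functions and the representation (\ref{h}) are familiar from the
Markov--Krein transform~\cite{Kerov}. The second identity in (\ref{stoch})
is the spectral averaging formula~\cite{Averaging}. Mund~\cite{Mund}
combined analyticity with the exchange phase to exclude free relativistic
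anyons. His argument concerns the vacuum and rests on positivity of the
energy, whereas ours applies to excited states and draws its analyticity
from the ordering of the two times.

\begin{thebibliography}{99}
\bibitem{Collider} H. Bartolomei {\em et al.}, Science {\bf 368}, 173
(2020); J.-Y. M. Lee {\em et al.}, Nature {\bf 617}, 277 (2023).
\bibitem{Altimiras} C. Altimiras {\em et al.}, Nature Phys. {\bf 6}, 34
(2010).
\bibitem{PP} V. L. Pokrovsky and L. P. Pryadko, {\em Quasi-Fermi
Distribution and Resonant Tunneling of Quasiparticles with Fractional
Charges}, preprint SU-ITP-93-14 (1993).
\bibitem{Antidot} A. Braggio, N. Magnoli, M. Merlo, and M. Sassetti,
arXiv:cond-mat/0601570; D. V. Averin and J. A. Nesteroff, arXiv:0704.0439;
M. Thamm, F. Puster, and B. Rosenow, arXiv:2606.24831.
\bibitem{RLH} B. Rosenow, I. P. Levkivskyi, and B. I. Halperin, Phys. Rev.
Lett. {\bf 116}, 156802 (2016).
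\bibitem{ZGG} G. Zhang, I. Gornyi, and Y. Gefen, arXiv:2407.14203.
\bibitem{SPM} C. Sp{\aa}nsl{\"a}tt, J. Park, and A. D. Mirlin,
arXiv:2603.05088.
\bibitem{Safi} I. Safi, arXiv:2510.10525.
\bibitem{LS} A. Latyshev and I. Safi, arXiv:2510.20592.
\bibitem{Haldane} F. D. M. Haldane, Phys. Rev. Lett. {\bf 67}, 937 (1991).
\bibitem{Rehren} K.-H. Rehren, {\em Bounded Bose Fields},
arXiv:hep-th/9605156.
\bibitem{Wen} X.-G. Wen, Int. J. Mod. Phys. B {\bf 6}, 1711 (1992).
\bibitem{Herglotz} N. Aronszajn and W. F. Donoghue, J. Anal. Math. {\bf 5},
321 (1956--57); F. Gesztesy and E. Tsekanovskii, Math. Nachr. {\bf 218}, 61
(2000), Sec.~2.
\bibitem{SW} R. F. Streater and A. S. Wightman, {\em PCT, Spin and
Statistics, and All That} (Benjamin, New York, 1964), Chap.~2, in particular
Theorem 2-17.
\bibitem{Kerov} S. Kerov, Amer. Math. Soc. Transl. Ser. 2 {\bf 181}, 35
(1998); J. Faraut and F. Fourati, Colloq. Math. {\bf 144}, 137 (2016).
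\bibitem{Averaging} B. Simon and T. Wolff, Commun. Pure Appl. Math. {\bf 39},
75 (1986). For the unit disk the formula is due to A. B. Aleksandrov.
\bibitem{Mund} J. Mund, arXiv:hep-th/9712119. For two space-time dimensions
see M. Plaschke, arXiv:1208.6141.
\end{thebibliography}
\end{document}
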